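\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{unmremark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\Aff}{\mathbb A^1}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\s}{\mathfrak s}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\tr}{\operatorname{tr}}
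\newcommand{\sumf}{\sideset{}{^\flat}\sum}
\newcommand{\sums}{\sideset{}{^*}\sum}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\begin{document}

\title[The size of complete exponential sums]{Moments, large values and a central limit theorem for complete exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At a squarefree modulus, the complete exponential sum of a rational function is a product of sums to prime moduli, each twisted by the complementary factor. We determine the order of magnitude of all positive moments of these sums over the moduli, for every rational function of degree at least two and for arbitrary products of such sums. This gives the lower bounds asked for by Kowalski and Soundararajan, with no genericity hypothesis. The result comes from a comparison theorem for twisted multiplicative functions, together with an anti-concentration estimate that does not require the monodromy group to be known. For Kloosterman sums, whose moments were recently found by Xi and by Jiang and Lau, the comparison theorem also gives the exact order of the frequency of large values. Finally, we prove a log-normal law for Kloosterman sums over the squarefree moduli up to $x$ with no prime factor above $x^{2/3}$, and we explain what prevents its extension to all moduli.
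\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Exponential sums to a fixed prime modulus are well understood: Weil's theorem bounds them, and the work of Deligne and Katz describes their distribution as a parameter varies. Much less is known when the parameter is fixed and the modulus varies. Let $f=P/Q$, where $P,Q\in\Z[X]$ have no common complex zero, and put $\deg f=\max(\deg P,\deg Q)$. With $e(t)=e^{2\pi it}$, define
\[
W_f(a;q):=\frac1{\sqrt q}\sum_{\substack{y\bmod q\\ (Q(y),q)=1}}e\Big(\frac{aP(y)\overline{Q(y)}}{q}\Big).
\]
The Chinese remainder theorem gives, for squarefree $q$,
\begin{equation}\label{twist}
W_f(a;q)=\prod_{p\mid q}W_f\big(a\,\overline{q/p};p\big).
\end{equation}
If the factors in \eqref{twist} were independent, then $|W_f(a;q)|^\nu$ would have the same mean value as the multiplicative function whose value at $p$ is the average of $|W_f(u;p)|^\nu$ over $u$. It is natural to ask whether this predicts the true order of magnitude.

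The question goes back to Hooley \cite{Ho}, who showed that the Kloosterman sums
\[
\Kl(a;q):=\frac1{\sqrt q}\sums_{y\bmod q}e\Big(\frac{ay+\bar y}{q}\Big)
\]
are smaller on average than Weil's bound suggests. Fouvry and Michel \cite{FM} studied Kloosterman sums and generic rational functions. Kowalski and Soundararajan \cite{KS} proved an upper bound for all twisted multiplicative functions that are bounded at primes, and it exceeds the prediction by a power of $\log\log x$. The lower bounds were much weaker. For a generic polynomial, the fourth moment should be at least of order $x\log x$, while the best lower bound recorded in \cite[Section 1.3]{KS} is $x(\log\log x)^B/\log x$ for each fixed $B$. Kowalski and Soundararajan point out there that matching lower bounds are missing, even one as weak as $x(\log\log x)^B$.

Recently, Xi \cite{Xi} and Jiang and Lau \cite{JL} obtained the predicted order for Kloosterman sums. Our first theorem obtains it for every rational function. The other two theorems return to Kloosterman sums and describe their distribution more finely than the moments do. Throughout, $\sum^\flat$ denotes a sum over squarefree integers, and $P^+(n)$ and $P^-(n)$ are the largest and smallest prime factors of $n$, with $P^+(1)=1$ and $P^-(1)=\infty$.

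\subsection{Moments for arbitrary rational functions}

\begin{theorem}\label{thm:moments}
Let $f_1,\dots,f_k\in\Q(X)$ have degree at least $2$, let $\nu_1,\dots,\nu_k>0$, and let $a$ be a nonzero integer. Put
\[
g(p):=\frac1{p-1}\sum_{u\in\F_p^\times}\prod_{j=1}^k|W_{f_j}(u;p)|^{\nu_j}.
\]
Then, for all large $x$,
\begin{equation}\label{main}
\sumf_{q\le x}\ \prod_{j=1}^k|W_{f_j}(a;q)|^{\nu_j}\asymp\frac{x}{\log x}\prod_{p\le x}\Big(1+\frac{g(p)}p\Big),
\end{equation}
with implied constants depending on $a$, the $f_j$ and the $\nu_j$. In particular, if $f=P/Q$ has degree at least $2$, and $P(X)Q(Y)-P(Y)Q(X)$ has $\kappa$ irreducible factors in $\Q[X,Y]$, then
\begin{equation}\label{second}
\sumf_{q\le x}|W_f(a;q)|^2\asymp x(\log x)^{\kappa-2}.
\end{equation}
\end{theorem}

\begin{unmremark}\leavevmode
\begin{enumerate}
\item For an indecomposable polynomial of degree $d\ge3$ one has $\kappa=2$ (see \cite[Corollary 3.4]{KS}), so the mean square has order $x$. The previous upper bound was $x(\log\log x)^{(d-1)^2}$ \cite[Theorem 1.1]{KS}.
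\item For the generic (Sidon--Morse) polynomials of degree at least $3$ in \cite{KS}, the local fourth moment tends to $2$ or $3$ \cite[Proposition 3.5]{KS}. The sum in \eqref{main} is then $x(\log x)^{1+o(1)}$ or $x(\log x)^{2+o(1)}$, which answers the question recalled above. The case $k\geq2$ gives matching bounds for the mixed moments studied there.
\item The choice $f=aX+1/X$ recovers the order of the Kloosterman moments of \cite{Xi,JL} for fixed $a$ and squarefree moduli. Those papers also treat all moduli and are uniform in $a$.
\item The condition on the degrees is necessary, since $|W_f(u;p)|\le p^{-1/2}$ for large $p$ when $\deg f=1$. There is no other restriction. The $f_j$ may be decomposable or related to one another, and their sums may vanish identically for a positive proportion of primes, as happens for $X^3$.
\end{enumerate}
\end{unmremark}

\subsection{Large values of Kloosterman sums}

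For $\operatorname{Re}s>-1$, the absolute moments of the Sato--Tate measure are
\[
\s(s):=\frac2\pi\int_0^\pi|2\cos\theta|^s\sin^2\theta\,d\theta=\frac{\Gamma(s+1)}{\Gamma(\frac s2+1)\Gamma(\frac s2+2)}.
\]
On $[0,\infty)$ the function $\s'$ increases from $-\frac12$ to $\infty$, and $\s''(0)=\frac12+\frac{\pi^2}{12}$.

\begin{theorem}\label{thm:tail}
Fix a nonzero integer $a$ and a real number $B>-\frac12$. Define $\sigma>0$ by $\s'(\sigma)=B$, and put $I(B):=1+B\sigma-\s(\sigma)$. Then, for all large $x$,
\[
\#\big\{q\le x:\ |\Kl(a;q)|\ge(\log x)^B\big\}\asymp\frac{x}{(\log x)^{I(B)}\sqrt{\log\log x}}.
\]
The same estimate holds if $q$ is restricted to squarefree integers.
\end{theorem}

\begin{unmremark}
Jiang and Lau \cite[Corollary 4.2]{JL} found the exponent $I(B)$ for $B\ge0$, which determines the count up to a factor $(\log x)^{o(1)}$. Theorem \ref{thm:tail} determines it up to a constant, for all $B$ above the typical exponent $-\frac12$. For example, $|\Kl(a;q)|\ge(\log x)^{1/4}$ for $\asymp x/\sqrt{\log x\log\log x}$ moduli $q\le x$.
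\end{unmremark}

\subsection{A CLT for Kloosterman sums}

\begin{theorem}\label{thm:clt}
Fix a nonzero integer $a$, and let $\cQ(x)$ be the set of squarefree $q\le x$ with $P^+(q)\le x^{2/3}$. For every real $t$,
\[
\lim_{x\to\infty}\frac1{|\cQ(x)|}\#\Bigg\{q\in\cQ(x):\ \frac{\log|\Kl(a;q)|+\frac12\log\log x}{\sqrt{(\frac12+\frac{\pi^2}{12})\log\log x}}\le t\Bigg\}=\frac1{\sqrt{2\pi}}\int_{-\infty}^te^{-w^2/2}\,dw.
\]
\end{theorem}

\begin{unmremark}
The set $\cQ(x)$ contains a proportion $1-\log\frac32=0.594\ldots$ of the squarefree integers. We expect the same law for the remaining ones, but cannot prove it (Remark \ref{rem:limits}). Luca, Radziwi{\l}{\l} and Shparlinski \cite{LRS} studied the analogous law for Hecke eigenvalues, which are multiplicative in the ordinary sense.
\end{unmremark}

\subsection{General framework}

The prototype for Theorems \ref{thm:moments} and \ref{thm:tail} is the theory of nonnegative multiplicative functions, where the sum over $n\le x$ is compared with a logarithmically weighted sum \cite{Sh,NT}. Theorem \ref{thm:general} is such a comparison for twisted multiplicative functions. It is two-sided, and it is uniform over a class of test functions that includes both powers and smoothed indicators of tails.

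The upper bound combines Shiu's decomposition of the modulus with averaging over the residue class of the large factor, as in \cite{FM,KS}. For Kloosterman sums, the factors $\log\log x$ were removed in \cite{Xi,JL}.

For the lower bound we use moduli $mp_1p_2p_3$ with $m$ small, and we discard those for which the local factor at some $p_i$ is small. This choice of moduli is taken from Xi \cite{Xi}; see also \cite{JL} and, for the earlier arguments behind it, \cite{Mi,FM}. Xi controls the discarded moduli by bilinear estimates for symmetric powers of the Kloosterman sheaf, and evaluates the main term using the Siegel--Walfisz theorem. We use only two sieve inequalities. The local factors can therefore be arbitrary bounded functions, and the $p_i$ can be drawn from any set of primes of positive density, however it is distributed in progressions. What remains is a single hypothesis: at the primes of that set, the local factor is rarely small.

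Verifying this hypothesis for every $f$ is the main new step. We restrict the parameter to a coset of the $N$-th powers, for a suitable $N$. A compactness argument shows that one value of moderate size on the coset forces almost all values on it to stay away from zero. If $f$ has at least two poles, such a value comes from a Jordan block in the local monodromy. If $f$ has one pole, it is a monomial Gauss sum, which we keep away from zero by choosing primes at which certain Jacobi sums are close to prescribed values.

\subsection{Organization of the article}

Section \ref{sec:general} proves the comparison theorem. Section \ref{sec:rational} verifies its hypothesis for rational functions and deduces Theorem \ref{thm:moments}. Section \ref{sec:kl} proves Theorem \ref{thm:tail}. Section \ref{sec:clt} proves Theorem \ref{thm:clt} and discusses the limits of the method.

\section{From local averages to global moments}\label{sec:general}

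\subsection{Twisted multiplicative functions}

\begin{setup}\label{setup}
Let $M\ge1$. For each prime $p$, let $v_p:\F_p^\times\to[0,M]$ be a function. For squarefree $q$ and $(r,q)=1$, put
\[
V(r;q):=\prod_{p\mid q}v_p(rq/p),\qquad V(q):=V(1;q).
\]
Thus $V(mn)=V(n;m)V(m;n)$ when $mn$ is squarefree.

For $\nu>0$, let $\mathcal C_\nu$ be the class of nondecreasing functions $\Phi:[0,\infty)\to[0,\infty)$ such that $\Phi(\lambda t)\le\lambda^\nu\Phi(t)$ for all $\lambda\ge1$ and $t\ge0$. Put $A:=M^\nu$. For $\Phi\in\mathcal C_\nu$, define
\[
F(m):=\frac1{\varphi(m)}\sums_{r\bmod m}\Phi(V(r;m)),\qquad
\cE(y):=\sumf_{P^+(m)\le y}\frac{F(m)}m .
\]
\end{setup}

By the Chinese remainder theorem,
\begin{equation}\label{model}
F(m)=\E\,\Phi\Big(\prod_{p\mid m}v_p(u_p)\Big),
\end{equation}
where the $u_p$ are independent and uniform on $\F_p^\times$.

\begin{lemma}\label{lem:E}
The following hold uniformly for $\Phi\in\mathcal C_\nu$.
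\begin{enumerate}[label=\normalfont(\alph*)]
\item If $dm$ is squarefree, then $F(dm)\le A^{\omega(d)}F(m)$.
\item If $2\le y\le x$, then $\cE(y)\le\cE(x)\ll_A(\log x/\log y)^A\,\cE(y)$.
\item If $y\ge2$, $w\ge0$ and $C>0$, then
\[
\sumf_{P^+(m)\le y,\ m>y^w}\frac{F(m)}m\ll_{A,C}e^{-Cw}\,\cE(y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{model}. It gives $\cE(x)\le\cE(y)\prod_{y<p\le x}(1+A/p)$, and hence (b).

For (c), put $\beta=C/\log y$. On squarefree integers, $m^\beta=\sum_{d\mid m}h(d)$, where $h$ is multiplicative and $0\le h(p)=p^\beta-1\le Ce^C\log p/\log y$ for $p\le y$. By (a), the sum in (c) is at most
\[
e^{-Cw}\sumf_{P^+(m)\le y}\frac{F(m)m^\beta}m\le e^{-Cw}\,\cE(y)\prod_{p\le y}\Big(1+\frac{Ah(p)}p\Big).
\]
The product is bounded, by Mertens' theorem.
\end{proof}

\subsection{Two sieve inequalities}

\begin{lemma}\label{lem:sieve}\leavevmode
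\begin{enumerate}[label=\normalfont(\alph*)]
\item If $z>1$, $(r,m)=1$ and $N\ge mz^3$, then
\[
\#\{n\le N:\ n\equiv r\bmod m,\ P^-(n)>z\}\ll\frac N{\varphi(m)\log z}.
\]
\item If $(a_n)$ is supported on integers $n\le N$ with $P^-(n)>Z$, then
\[
\sum_{d\le Z}\log\frac Zd\sum_{\substack{\chi\bmod d\\ \text{primitive}}}\Big|\sum_na_n\chi(n)\Big|^2\ll(N+Z^2)\sum_n|a_n|^2 .
\]
\end{enumerate}
\end{lemma}

Part (a) is Selberg's upper bound \cite[Lemma 2]{Sh}, and is trivial for $z<2$. Part (b) is the Bombieri--Davenport form of the large sieve \cite[Th\'eor\`eme 8]{Bo}.

\subsection{The comparison theorem}

\begin{theorem}\label{thm:general}
In Setup \ref{setup}, for all $x\ge2$ and $\Phi\in\mathcal C_\nu$,
\begin{equation}\label{upper}
\sumf_{q\le x}\Phi(V(q))\ll_{M,\nu}\frac x{\log x}\,\cE(x).
\end{equation}
Suppose in addition that there is a set of primes $\cP$ with the following properties.
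\begin{enumerate}[label=\normalfont\bfseries(H\arabic*)]
\item\label{H1} \textbf{Positive density.} For some $\rho>0$ and all large $y$, the interval $(y,2y]$ contains at least $\rho y/\log y$ primes of $\cP$.
\item\label{H2} \textbf{Anti-concentration.} For every $\varepsilon>0$ there is $\delta>0$ such that $\#\{u\in\F_p^\times:v_p(u)<\delta\}\le\varepsilon p$ for all large $p\in\cP$.
\end{enumerate}
Then there are $c>0$ and $x_0$, independent of $\Phi\in\mathcal C_\nu$, such that for $x\ge x_0$,
\begin{equation}\label{lower}
\sumf_{q\le x}\Phi(V(q))\ge c\,\frac x{\log x}\,\cE(x).
\end{equation}
\end{theorem}

\begin{proof}
Step 1 proves \eqref{upper}, and Steps 2--5 prove \eqref{lower}.

\step{Step 1 (The upper bound).}
List the prime factors of $q$ in increasing order. Write $q=mn$, where $m$ is the product of the longest initial segment with $m\le x^{1/4}$. Then $\Phi(V(q))\le A^{\omega(n)}\Phi(V(n;m))$. For $1<z\le x^{1/8}$, we split $n$ into classes modulo $m$ and apply Lemma \ref{lem:sieve}(a), obtaining
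\begin{equation}\label{classes}
\sum_{\substack{n\le x/m,\ (n,m)=1\\ P^-(n)>z}}\Phi(V(n;m))\ll\frac x{\log z}\,\frac{F(m)}m .
\end{equation}
If $P^-(n)>x^{1/8}$, then $\omega(n)\le8$, and these $q$ contribute $\ll x\cE(x)/\log x$.

Otherwise $x^{1/(i+1)}<P^-(n)\le x^{1/i}$ for some $i\ge8$ with $x^{1/i}\ge2$. Then $\omega(n)\le i$ and $P^+(m)\le x^{1/i}$. Also $m>x^{1/8}$, by the maximality of $m$. By \eqref{classes} and Lemma \ref{lem:E}(c) with $y=x^{1/i}$ and $w=i/8$, these $q$ contribute
\[
\ll_{A,C}(i+1)A^ie^{-Ci/8}\frac x{\log x}\,\cE(x).
\]
We take $C=8\log(2A)$ and sum over $i$.

\step{Step 2 (A set of moduli).}
Let $E\ge2$ be a constant to be chosen. Let $\mathcal M$ be the set of squarefree $m\le x^{0.01}$ with $P^-(m)>E$, and put $\cE^*=\sum_{m\in\mathcal M}F(m)/m$.

Let $P_1\in[x^{0.30},x^{0.31}]$ and $P_2\in[x^{0.32},x^{0.33}]$ run over powers of $2$. For $m\in\mathcal M$, put $P_3=x/(8mP_1P_2)$. We consider the tuples $(m,p_1,p_2,p_3)$ with $p_i\in\cP\cap(P_i,2P_i]$. For large $x$ we have
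\[
x^{0.3}<p_1<p_2<p_3\le x^{0.38},
\]
so the integers $q=mp_1p_2p_3$ are squarefree, distinct and at most $x$. Give each tuple the weight $\Phi(V(p_1p_2p_3;m))$, and let $\Sigma$ be the total weight.

\step{Step 3 (The total weight).}
On reduced classes modulo $m$, expand
\[
\Phi(V(r;m))=\sum_{\chi\bmod m}c_m(\chi)\chi(r).
\]
The principal coefficient is $F(m)$, and $|c_m(\chi)|\le F(m)$ for all $\chi$, because $\Phi\ge0$. Fix $P_1$ and $P_2$. By \ref{H1}, the principal characters contribute at least
\begin{equation}\label{princ}
\frac{\rho^3x}{8(\log x)^3}\,\cE^*.
\end{equation}

A nonprincipal character is induced by a primitive character $\chi$ of some conductor $d\mid m$, and $d>E$. Put $S_i(\chi)=\sum_{p\in\cP\cap(P_i,2P_i]}\chi(p)$ for $i=1,2$, and bound the sum over $p_3$ by $O(P_3/\log x)$. Lemma \ref{lem:E}(a) gives
\[
\sum_{m\in\mathcal M,\ d\mid m}\frac{F(m)}m\le\frac{A^{\omega(d)}}d\,\cE^*\ll_AE^{-1/2}\cE^*.
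\]
Hence the nonprincipal characters contribute
\[
\ll_A\frac{E^{-1/2}x\,\cE^*}{P_1P_2\log x}\sum_{d\le x^{0.01}}\ \sum_{\substack{\chi\bmod d\\ \text{primitive}}}|S_1(\chi)S_2(\chi)|\ll\frac{E^{-1/2}x}{(\log x)^3}\,\cE^*.
\]
In the last inequality we used Cauchy--Schwarz and Lemma \ref{lem:sieve}(b) with $Z=x^{0.1}$, which gives $\sum_d\sum_\chi|S_i(\chi)|^2\ll P_i^2/(\log x)^2$.

Choose $E$, in terms of $A$ and $\rho$, so that this is at most half of \eqref{princ}. There are $\asymp(\log x)^2$ pairs $(P_1,P_2)$. Therefore, with an absolute implied constant,
\begin{equation}\label{Sigma}
\Sigma\gg\rho^3\frac x{\log x}\,\cE^*.
\end{equation}

\step{Step 4 (Discarding small local factors).}
Let $\varepsilon>0$, and take $\delta\le1$ as in \ref{H2}. Call a tuple bad if $v_p(q/p)<\delta$ for some $p\in\{p_1,p_2,p_3\}$, and write $q=mpn$ for such a $p$. Then $n\le x/(mp)$ and $P^-(n)>x^{0.3}$.

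Fix $m$ and $p$. The weight $\Phi(V(pn;m))$ depends only on $n\bmod m$, while the condition $v_p(mn)<\delta$ confines $n$ to at most $\varepsilon p$ classes modulo $p$. Since $(mp)^2\le x^{0.78}$, Lemma \ref{lem:sieve}(a) applies to the modulus $mp$ with $z=x^{0.07}$. So the bad tuples have total weight
\[
\ll\sum_{m\in\mathcal M}\ \sum_{x^{0.3}<p\le x^{0.38}}\varphi(m)F(m)\cdot\varepsilon p\cdot\frac x{mp\,\varphi(mp)\log x}\ll\varepsilon\frac x{\log x}\,\cE^*,
\]
again with absolute constants. By \eqref{Sigma}, we can fix $\varepsilon$ in terms of $\rho$ so that this is at most $\Sigma/2$.

For the remaining tuples, $V(q)\ge\delta^3V(p_1p_2p_3;m)$. Thus $\Phi(V(q))$ is at least $\delta^{3\nu}$ times the weight, and
\[
\sumf_{q\le x}\Phi(V(q))\gg\frac x{\log x}\,\cE^*.
\]

\step{Step 5 (From $\cE^*$ to $\cE(x)$).}
Put $y=x^{0.01/w}$, where $w$ is a constant so large that the sum in Lemma \ref{lem:E}(c) is at most $\cE(y)/2$. By parts (a) and (b) of that lemma,
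\[
\cE^*\prod_{p\le E}\Big(1+\frac Ap\Big)\ge\sumf_{m\le x^{0.01}}\frac{F(m)}m\ge\frac{\cE(y)}2\gg\cE(x).
\]
None of the constants chosen depends on $\Phi$. This proves \eqref{lower}.
\end{proof}

\section{Exponential sums of rational functions}\label{sec:rational}

In this section we verify \ref{H1} and \ref{H2} for the sums $W_f$. We fix an auxiliary prime $\ell$ and an isomorphism $\overline\Q_\ell\cong\C$. All sheaves are $\overline\Q_\ell$-sheaves on curves over $\F_p$, with $p\ne\ell$.

We use the following consequence of the trace formula, the Euler--Poincar\'e formula and Deligne's theorem \cite{De}. Let $U$ be $\Aff$ or $\Gm$. Let $\cH$ be lisse on $U$, pure of weight $0$ and tame at $0$, with rank and slopes at $\infty$ at most $R$. Write $t_\cH$ for its trace function, and $\cH_{\rm geom}$ for its coinvariants under the geometric fundamental group. Then
\begin{equation}\label{deligne}
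\frac1p\sum_{b\in U(\F_p)}t_\cH(b)=\tr(\mathrm{Frob}\mid\cH_{\rm geom})+O_R(p^{-1/2}).
\end{equation}

\subsection{One large value forces few small values}

\begin{prop}\label{prop:compact}
Let $R,c,\varepsilon>0$. There are $\delta>0$ and $p_0$ with the following property. Let $p\ge p_0$, and let $\cH$ be as in \eqref{deligne}, with inertia at $0$ acting unipotently (this is automatic if $U=\Aff$). If $|t_\cH(b_0)|\ge c$ for some $b_0\in U(\F_p)$, then
\[
\#\{b\in U(\F_p):|t_\cH(b)|<\delta\}\le\varepsilon p .
\]
\end{prop}

\begin{proof}
We may replace $\cH$ by its semisimplification. Let $n$ be its rank.

\step{Step 1 (Moments).}
Let $G\subset G'\subset\mathrm{GL}_n(\C)$ be the geometric and arithmetic monodromy groups. Both are reductive, and $G'/G$ is commutative. Let $\theta$ be the semisimple part of a Frobenius element at $b_0$. The unipotent part lies in $G$, since $G'/G$ has no nontrivial unipotent element.

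By purity, $\theta$ lies in a maximal compact subgroup $K'$ of $G'$, and after a conjugation $K'\subset\mathrm U(n)$. The group $K=K'\cap G$ is a maximal compact subgroup of $G$, so integration over $K$ projects onto $G$-invariants. Applying \eqref{deligne} to $\cH^{\otimes i}\otimes(\cH^\vee)^{\otimes j}$ gives
\begin{equation}\label{cosetmoments}
\frac1p\sum_bt_\cH(b)^i\,\overline{t_\cH(b)}^{\,j}=\int_K\tr(\theta g)^i\,\overline{\tr(\theta g)}^{\,j}\,dg+O_{R,i,j}(p^{-1/2}).
\end{equation}
Moreover $|\tr\theta|=|t_\cH(b_0)|\ge c$.

\step{Step 2 (Finite quotients).}
A continuous finite quotient of $K$ factors through $K/K^0=G/G^0$. Unipotent elements of $G$ lie in $G^0$. So such a quotient is unramified at $0$, and is the Galois group of a connected \'etale cover of the affine line over $\overline\F_p$. If its order is prime to $p$, the cover is tame, and hence trivial.

\step{Step 3 (Passing to a limit).}
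Suppose that the proposition fails. Then there is a sequence of sheaves $\cH_p$, with $p\to\infty$, such that $|t_{\cH_p}(b)|<\delta_p$ for more than $\varepsilon p$ points $b$, where $\delta_p\to0$. Along a subsequence, $n$ is constant, $\theta_p\to\theta$, the groups $K_p$ converge in the Hausdorff metric, and their Haar measures converge weakly. The Hausdorff limit is a closed subgroup $K$ of $\mathrm U(n)$. The limit measure is supported on $K$ and is invariant under $K$, so it is the Haar measure of $K$.

We claim that $K$ is connected. Its finitely many components lie at positive distances from each other in a bi-invariant metric. For large $p$, each element of $K_p$ is close to exactly one of them, and this defines a continuous surjective homomorphism $K_p\to K/K^0$. Taking $p>|K/K^0|$, we see from Step 2 that $K=K^0$.

The function $g\mapsto\tr(\theta g)$ is real-analytic on the connected Lie group $K$, and is nonzero at $g=1$. Its zero set therefore has measure zero. On the other hand, $|t_{\cH_p}|\le R$, so by \eqref{cosetmoments} the distributions of the $t_{\cH_p}$ converge weakly to that of $\tr(\theta g)$. This limit gives mass at least $\varepsilon$ to every closed disc centred at $0$, and hence to $\{0\}$. This is a contradiction.
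\end{proof}

\subsection{The sheaf attached to a rational function}

Let $f$ have degree $n\ge2$, and let $N$ be the least common multiple of the orders of its poles on $\mathbb P^1$. For large $p$, the reduction of $f$ is a tame cover of degree $n$, with the same pole orders. Put
\[
\widetilde W_f(u):=\frac1{\sqrt p}\sum_{\substack{y\in\mathbb P^1(\F_p)\\ f(y)\ne\infty}}e\Big(\frac{uf(y)}p\Big).
\]
This differs from $W_f(u;p)$ by at most $p^{-1/2}$, and is unchanged by a M\"obius transformation of $y$.

Let $\cG$ be the restriction to $\Aff$ of $f_*\overline\Q_\ell/\overline\Q_\ell$. It is a tame middle extension sheaf with finite monodromy and no geometrically constant constituent. We recall the properties of its Fourier transform, normalized to have weight $0$.

\begin{prop}[Laumon, Katz]\label{prop:FT}
Let $\cG'$ be a direct summand of $\cG$, with Fourier transform $\cF'$. Let $\cF$ be the Fourier transform of $\cG$.
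\begin{enumerate}[label=\normalfont(\roman*)]
\item The sheaf $\cF'$ is a middle extension. It is lisse on $\Gm$, pure of weight $0$ there, and of rank at most $2n$. Its slopes at $\infty$ are at most $1$. For $u\ne0$ we have $t_\cF(u)=-\widetilde W_f(u)$.
\item If $\cG'$ is geometrically irreducible, then so is $\cF'$. Summands that are not geometrically isomorphic have transforms that are not geometrically isomorphic.
\item The sheaf $\cF'$ is tame at $0$. If $\gamma$ is the action of a generator of the tame inertia group at $0$, then $\gamma^N$ is unipotent, and every Jordan block of $\gamma$ of size greater than $1$ has eigenvalue $1$. Such a block occurs if and only if $\cG'$ has nonzero inertia invariants at $\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
See \cite{Lau} and \cite[Sections 7.3--7.5]{Ka90}. The rank is the sum of the drops of $\cG'$ at finite points, which the Riemann--Hurwitz formula bounds by $2n-2$. For (iii), the results cited identify the inertia representation of $\cF'$ at $0$, modulo its invariants, with the dual of the inertia representation of $\cG'$ at $\infty$. The latter is semisimple of order dividing $N$, because inertia at $\infty$ permutes the sheets of $f$ in cycles whose lengths are the pole orders. Passing to the quotient by the invariants shortens each unipotent block by one and leaves the other blocks unchanged. This gives (iii).
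\end{proof}

In particular, $|W_f(u;p)|\le2n+1$ for large $p$ and $u\ne0$.

\subsection{A set of primes}

\begin{prop}\label{prop:primes}
Let $D\ge2$ be an integer and $\K$ a number field. There is a set $\cP$ satisfying \ref{H1} such that every $p\in\cP$ splits completely in $\K$, and
\[
|W_{X^d}(u;p)|\ge\tfrac12\qquad\text{for all }u\in\F_p^\times\text{ and all }d\mid D\text{ with }d\ge2 .
\]
\end{prop}

\begin{proof}
Enlarge $\K$ so that it is Galois and contains the $2D$-th roots of unity. For a prime $\mathfrak p\nmid D$ of $\Q(e(1/D))$, let $\chi$ be the $D$-th power residue character modulo $\mathfrak p$, and let $J(\chi^i,\chi^j)=\sum_y\chi^i(y)\chi^j(1-y)$. By Weil's theorem \cite{We}, if none of $i$, $j$, $i+j$ is divisible by $D$, then
\[
\lambda_{i,j}(\mathfrak p):=-J(\chi^i,\chi^j)/\sqrt{\mathrm N\mathfrak p}
\]
is a unitary Hecke character, trivial on the diagonal copy of the positive reals.

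Compose these finitely many characters with the norm from $\K$. By Hecke's equidistribution theorem \cite[Chapter XV]{La}, the vectors of their values at the primes of $\K$ are equidistributed in a closed subgroup of a torus. Every neighbourhood of the identity in this subgroup has positive Haar measure, and almost all primes of $\K$ have degree one. Put $\eta=1/(6D^2)$. We obtain a set $\cP$ satisfying \ref{H1}, consisting of completely split primes $p$ that have a character $\chi$ of order $D$ with $|\lambda_{i,j}-1|\le\eta$ for all the relevant $i,j$.

Let $p\in\cP$. Then $p\equiv1\bmod 2D$, so $\chi(-1)=1$. Write $\tau$ for the Gauss sum, and put $\gamma_0=1$ and $\gamma_i=-\tau(\chi^i)/\sqrt p$ for $i\not\equiv0\bmod D$. We have $\gamma_i\gamma_{-i}=1$, and $\gamma_i\gamma_j=\lambda_{i,j}\gamma_{i+j}$ whenever $\lambda_{i,j}$ is defined. Hence $|\gamma_i-\gamma_1^i|\le D\eta$ for $0\le i\le D$. The case $i=D$ gives a $D$-th root of unity $\zeta$ with $|\gamma_1-\zeta|\le2\eta$. So $|\gamma_i-\zeta^i|\le3D\eta$ for all $i$.

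For $d\mid D$ and $u\ne0$,
\[
W_{X^d}(u;p)=1-\sum_{j=0}^{d-1}\gamma_{jD/d}\,\overline\chi(u)^{jD/d}.
\]
This is within $3D^2\eta=\frac12$ of $1-\sum_{j=0}^{d-1}\xi^j$, where $\xi=(\zeta\overline\chi(u))^{D/d}$ is a $d$-th root of unity. The last expression equals $1$ or $1-d$, and so has absolute value at least $1$.
\end{proof}

\subsection{Anti-concentration}

\begin{prop}\label{prop:anti}
Let $f=P/Q$ have degree $n\ge2$. Let $\K$ be a number field over which $P(X)Q(Y)-P(Y)Q(X)$ splits into absolutely irreducible factors, let $n\mid D$, and let $\cP$ be as in Proposition \ref{prop:primes}. For every $\varepsilon>0$ there is $\delta>0$ such that, for all large $p\in\cP$,
\[
\#\{u\in\F_p^\times:|W_f(u;p)|<\delta\}\le\varepsilon p .
\]
\end{prop}

\begin{proof}
It is enough to prove this for $\widetilde W_f$. We have
\[
\#\{u\ne0:|\widetilde W_f(u)|<\delta\}=\frac1{p-1}\sum_{u_0\in\F_p^\times}\#\{b\ne0:|\widetilde W_f(u_0b^N)|<\delta\}.
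\]
So it suffices to bound each term on the right by $\varepsilon p$, uniformly in $u_0$.

Let $\cH$ be the pullback of $\cF$ under $b\mapsto u_0b^N$. By Proposition \ref{prop:FT}, it is lisse on $\Gm$ and pure of weight $0$, with rank at most $2n$, slopes at most $N$ at $\infty$, and unipotent monodromy at $0$. By Proposition \ref{prop:compact}, we need only find one value of its trace function that is bounded below in terms of $n$.

\step{Case 1: $f$ has exactly one pole.}
The pole is rational. After a M\"obius transformation over $\Q$, we may assume that $f$ is a polynomial of degree $n=N$, with leading coefficient $c_n$. Put $f^*(Y,B)=B^nf(Y/B)$. For every $b$, including $b=0$, the polynomial $f^*(Y,b)$ has degree $n$ and leading coefficient $c_n$. By \cite[Section 3.7]{De}, the function
\[
b\longmapsto-\frac1{\sqrt p}\sum_{y\in\F_p}e\Big(\frac{u_0f^*(y,b)}p\Big)
\]
is the trace function of a sheaf that is lisse on all of $\Aff$ and pure of weight $0$. The substitution $y\mapsto by$ identifies its restriction to $\Gm$ with $\cH$. Its trace at $b=0$ is $-W_{X^n}(u_0c_n;p)$, which has absolute value at least $\frac12$ by Proposition \ref{prop:primes}. We apply Proposition \ref{prop:compact} with $U=\Aff$ and $b_0=0$.

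\step{Case 2: $f$ has at least two poles.}
Consider the arithmetic and geometric monodromy groups of the cover $f$ modulo $p$. Their orbits on ordered pairs of sheets correspond to the irreducible factors of $P(X)Q(Y)-P(Y)Q(X)$ over $\F_p$ and over $\overline\F_p$, respectively. These factors agree, since $p$ is large and splits completely in $\K$. The two permutation representations therefore have the same commutant. It follows that, over $\F_p$,
\[
\cG=\bigoplus_i\cG_i^{\oplus\mu_i},\qquad\mu_i\ge1,
\]
where the $\cG_i$ are geometrically irreducible and pairwise geometrically nonisomorphic. Let $\cF_i$ be the Fourier transform of $\cG_i$, and $t_i$ its trace function.

The inertia invariants of $\cG$ at $\infty$ have dimension one less than the number of poles. So some summand, say $\cG_1$, has nonzero invariants. By Proposition \ref{prop:FT}(iii), the monodromy of $\cF_1$ at $0$ has a unipotent Jordan block of size greater than $1$.

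Let $\chi$ be a character of $\F_p^\times$ with $\chi^N=1$, and let $\mathcal L_\chi$ be its Kummer sheaf. If $\chi\ne1$, then $\cF_i\otimes\mathcal L_\chi$ has no such block, for any $i$, since twisting moves its nontrivial blocks away from the eigenvalue $1$. Together with Proposition \ref{prop:FT}(ii), this shows that $\cF_i\otimes\mathcal L_\chi$ is geometrically isomorphic to $\cF_1$ only for $i=1$ and $\chi=1$. Applying \eqref{deligne} to $\cF_i\otimes\mathcal L_\chi\otimes\cF_1^\vee$, we find
\[
\frac1p\sum_{b\ne0}t_\cH(b)\,\overline{t_1(u_0b^N)}
=\sum_{\chi^N=1}\overline\chi(u_0)\sum_i\frac{\mu_i}p\sum_{u\ne0}\chi(u)t_i(u)\overline{t_1(u)}
=\mu_1+O_n(p^{-1/2}).
\]
Since $|t_1|\le2n$, there is $b_0\ne0$ with $|t_\cH(b_0)|\ge1/(4n)$ when $p$ is large. We apply Proposition \ref{prop:compact} with $U=\Gm$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:moments}}

In Setup \ref{setup}, take
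\[
v_p(u)=\prod_{j=1}^k|W_{f_j}(a\bar u;p)|^{\nu_j},\qquad\Phi(t)=t .
\]
The $v_p$ are uniformly bounded: Proposition \ref{prop:FT} covers the large primes, and only finitely many others remain. By \eqref{twist}, $V(q)$ is the summand in \eqref{main}.

Choose one integer $D$ and one field $\K$ that satisfy the requirements of Proposition \ref{prop:anti} for all the $f_j$. The resulting set $\cP$ satisfies \ref{H1}. Applying Proposition \ref{prop:anti} to each $f_j$, with $\varepsilon/k$ in place of $\varepsilon$, gives \ref{H2}. By \eqref{model}, $F$ is multiplicative, and $F(p)=g(p)$ for $p\nmid a$. Hence $\cE(x)\asymp\prod_{p\le x}(1+g(p)/p)$, and Theorem \ref{thm:general} gives \eqref{main}.

For \eqref{second}, let $n_p$ be the number of absolutely irreducible components of the curve $P(X)Q(Y)=P(Y)Q(X)$ that are defined over $\F_p$. Orthogonality and Weil's estimate for points on curves give
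\[
\frac1{p-1}\sum_{u\ne0}|W_f(u;p)|^2=n_p-1+O(p^{-1/2}).
\]
For large $p$, the number $n_p$ counts the fixed points of Frobenius on the set of components, and this set has $\kappa$ Galois orbits. The prime ideal theorem gives $\sum_{p\le x}n_p/p=\kappa\log\log x+O(1)$, and \eqref{second} follows. For polynomials, this local computation is due to Shao; see \cite[Lemma 3.1]{KS}. \qed

\section{Large values of Kloosterman sums}\label{sec:kl}

From now on $a\ne0$ is fixed, implied constants may depend on $a$, and
\[
v_p(u):=|\Kl(a\bar u^2;p)|\le2,\qquad L:=\log\log x .
\]
For coprime $m$ and $n$ we have $\Kl(a;mn)=\Kl(a\bar n^2;m)\Kl(a\bar m^2;n)$. So $V(q)=|\Kl(a;q)|$ for squarefree $q$. Let $\mu$ be the law of $|2\cos\theta|$ under the Sato--Tate measure. It satisfies $\mu([0,t])\ll t$. The arithmetic input is the following standard consequence of Katz's work (compare \cite{Mi,FM}).

\begin{prop}\label{prop:katz}
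For $p\nmid a$, $N\ge1$ and an interval $J\subset[0,2]$,
\[
\#\{m\le N:\ p\nmid m,\ v_p(m)\in J\}=\mu(J)N+O\big(Np^{-1/5}+N^{1/2}p^{1/4}\log p\big).
\]
In particular, the values of $v_p$ on $\F_p^\times$ have discrepancy $O(p^{-1/5})$ with respect to $\mu$.
\end{prop}

\begin{proof}
The Kloosterman sheaf has geometric monodromy group $\mathrm{SL}_2$, is tame at $0$, and has slope $\frac12$ at $\infty$ \cite{Ka88}. For $k\ge1$, the pullback of its $k$-th symmetric power under $u\mapsto au^{-2}$ is therefore geometrically irreducible of rank $k+1\ge2$, with slopes at most $1$. Let $U_k$ be the Chebyshev polynomial of the second kind. Deligne's theorem gives, for every $h$,
\[
\sum_{u\ne0}U_k\big(\tfrac12\Kl(a\bar u^2;p)\big)e(hu/p)\ll k\sqrt p .
\]
By completion, the untwisted sum over $m\le N$ with $p\nmid m$ is $O(k\Delta)$, where $\Delta=Np^{-1/2}+\sqrt p\log p$. The Erd\H os--Tur\'an inequality for the Sato--Tate measure \cite{Ni} bounds the error in the count by $O(N/K+K\Delta)$, for any $K\ge1$. We take $K=\sqrt{N/\Delta}$ if $N\ge\Delta$, and use the trivial bound otherwise.
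\end{proof}

Thus \ref{H1} and \ref{H2} hold with $\cP$ the set of all primes. We apply Theorem \ref{thm:general} to the functions
\[
\Phi_{T,\nu}(t):=\min\{1,(t/T)^\nu\}\in\mathcal C_\nu .
\]

\begin{prop}\label{prop:saddle}
Let $B$ and $\sigma$ be as in Theorem \ref{thm:tail}, and fix $\nu>\sigma$ and $K\ge1$. For $\Phi=\Phi_{T,\nu}$ with $T=K(\log x)^B$, we have
\[
\cE(x)\sim C_\nu K^{-\sigma}\frac{(\log x)^{1-I(B)}}{\sqrt L}\qquad(x\to\infty),
\]
where $C_\nu>0$ does not depend on $K$.
\end{prop}

\begin{proof}
Write $s=\sigma+i\tau$, and let $g_p(s)$ be the average of $v_p(u)^s$ over $\F_p^\times$. The function $t^s$ has total variation $O(|s|)$ on $[0,2]$. So Proposition \ref{prop:katz} gives
\begin{equation}\label{gp}
g_p(s)=\s(s)+O\big(\min\{1,|s|p^{-1/5}\}\big).
\end{equation}
Define $H_x(s)=(\log x)^{-\s(s)}\prod_{p\le x}(1+g_p(s)/p)$. By Mellin inversion,
\[
\Phi_{T,\nu}(t)=\frac1{2\pi}\int_{-\infty}^\infty\Big(\frac tT\Big)^s\frac{\nu\,d\tau}{s(\nu-s)} .
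\]
Hence, by \eqref{model},
\begin{equation}\label{mellin}
\cE(x)=\frac1{2\pi}\int_{-\infty}^\infty H_x(s)K^{-s}(\log x)^{\s(s)-Bs}\frac{\nu\,d\tau}{s(\nu-s)} .
\end{equation}

By \eqref{gp} and Mertens' theorem, $H_x(s)$ converges uniformly for $|\tau|\le1$ to a continuous function $H(s)$ with $H(\sigma)>0$. The inequality $|1+z|\le\exp(\operatorname{Re}z+|z|^2/2)$ and \eqref{gp} also give $H_x(s)\ll(\log(3+|\tau|))^{O(1)}$, uniformly in $x$ and $\tau$.

The quotient $\s(\sigma+i\tau)/\s(\sigma)$ is the characteristic function of an absolutely continuous law with finite variance. Therefore
\[
\operatorname{Re}\s(s)\le\s(\sigma)-c\min\{\tau^2,1\}
\]
for some $c>0$. So the range $|\tau|>1$ in \eqref{mellin} contributes $O((\log x)^{1-I(B)-c})$.

In the remaining range, put $\tau=w/\sqrt L$. Since $\s'(\sigma)=B$, for fixed $w$ we have
\[
(\log x)^{\s(s)-Bs}=(\log x)^{1-I(B)}\exp\big(-\tfrac12\s''(\sigma)w^2+o(1)\big).
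\]
Dominated convergence now proves the proposition, with
\[
C_\nu=\frac{\nu H(\sigma)}{\sigma(\nu-\sigma)\sqrt{2\pi\s''(\sigma)}} .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:tail}}

Put $T_0=(\log x)^B$, $\nu=\sigma+1$ and $\mathcal T=x(\log x)^{-I(B)}L^{-1/2}$.

For the lower bound, observe that for $K\ge1$ and $t\ge0$,
\[
\mathbf 1_{t\ge T_0}\ge\Phi_{KT_0,\nu+1}(t)-K^{-1}\Phi_{KT_0,\nu}(t).
\]
Sum this with $t=V(q)$ over squarefree $q\le x$. By Theorem \ref{thm:general} and Proposition \ref{prop:saddle}, there are $c_1,c_2>0$, independent of $K$, such that the count is at least $(c_1-c_2/K)K^{-\sigma}\mathcal T$ for $x\ge x_0(K)$. It remains to fix $K>c_2/c_1$.

For the upper bound, take $\Phi=\Phi_{T_0,\nu}$, so that $\mathbf 1_{t\ge T_0}\le\Phi(t)$. Write an arbitrary modulus as $kq$, with $k$ powerful, $q$ squarefree and $(k,q)=1$. The moduli with $k>\sqrt x$ number $O(x^{3/4})$. Let $d(k)$ be the number of divisors of $k$. The Weil--Estermann bound $|\Kl(b;k)|\le d(k)$ gives
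\[
\Phi(|\Kl(a;kq)|)\le d(k)^\nu\,\Phi\Big(\prod_{p\mid q}v_p(kq/p)\Big).
\]
Replacing $v_p(u)$ by $v_p(ku)$ for $p\nmid k$ does not change $F$. So, by \eqref{upper}, each $k\le\sqrt x$ contributes
\[
\ll\frac{d(k)^\nu}k\,\frac x{\log x}\,\cE(x)\ll\frac{d(k)^\nu}k\,\mathcal T .
\]
The sum of $d(k)^\nu/k$ over powerful $k$ converges, and the theorem follows. \qed

\section{Typical values: scope and limits}\label{sec:clt}

We keep the notation of Section \ref{sec:kl}, and put
\[
z=x^{1/L^2},\qquad T=L^{1/4},\qquad\lambda(t)=\max\{\log t,-T\}.
\]
For an integer $q$, let $X_p(q)=\lambda(v_p(q/p))$ if $p$ exactly divides $q$, and $X_p(q)=0$ otherwise. Then $X_p$ has period $p^2$, and $|X_p|\le T$ for large $x$. We first treat the truncated sum
\[
S(q)=\sum_{L<p\le z}X_p(q)
\]
by the method of moments, as in the Erd\H os--Kac theorem \cite[Section 30]{Bi}.

\begin{prop}\label{prop:trunc}
We have $|\cQ(x)|\sim\frac6{\pi^2}(1-\log\frac32)x$. If $q$ is uniform on $\cQ(x)$, then $(S(q)+L/2)/\sqrt{\s''(0)L}$ converges in distribution to the standard Gaussian.
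\end{prop}

\begin{proof}
Let $\cQ'$ be the set of $q\le x$ that are not divisible by $p^2$ for any $p\le L$, and have no prime factor in $J=(x^{2/3},x^{1-1/L}]$. Then $\cQ(x)\subset\cQ'$, and $|\cQ'\setminus\cQ(x)|\ll x/L$.

Let $d$ be a product of distinct primes in $(L,z]$. An integer $q\le x$ has at most one prime factor in $J$, and $\prod_{p\le L}p^2\le(\log x)^4$. Subtracting the multiples of each prime in $J$, we get, for every $b$,
\[
\#\{q\in\cQ':q\equiv b\bmod d^2\}=\frac x{d^2}\prod_{p\le L}\Big(1-\frac1{p^2}\Big)\Big(1-\sum_{p\in J}\frac1p\Big)+O\big(x^{1-1/L}(\log x)^4\big).
\]
The case $d=1$ gives the size of $\cQ(x)$, and shows that we may work with $\cQ'$ instead.

Let $Y_p$ be independent random variables, with $Y_p$ distributed as $X_p$ on $\Z/p^2\Z$. By the last display and the Chinese remainder theorem, the $k$-th moment of $S$ on $\cQ'$ differs from that of $\sum_{L<p\le z}Y_p$ by
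\[
\ll_kT^kz^{3k}x^{-1/L}(\log x)^4 .
\]
This is smaller than any fixed power of $1/L$. So the two sums have the same limiting moments after centring and scaling.

By Proposition \ref{prop:katz}, for $j=1,2$ and $p>L$,
\[
\E\,Y_p^j=\frac{p-1}{p^2}\Big(\int\lambda^j\,d\mu+O(T^jp^{-1/5})\Big).
\]
Here $\int\lambda\,d\mu=-\frac12+O(e^{-T})$ and $\int\lambda^2\,d\mu=\s''(0)+o(1)$. Also $\sum_{L<p\le z}1/p=L+O(\log L)$. Hence $\sum Y_p$ has mean $-L/2+o(\sqrt L)$ and variance $(\s''(0)+o(1))L$. As $|Y_p|\le T$, its cumulant of order $j\ge3$ is $O_j(T^{j-2}L)=o(L^{j/2})$. The normalized moments therefore converge to those of the Gaussian.
\end{proof}

\subsection{Proof of Theorem \ref{thm:clt}}

Call $q\in\cQ(x)$ exceptional if $v_p(q/p)<e^{-T}$ for some $p\mid q$. We show that there are $o(x)$ exceptional moduli.

The integers with a prime factor in $(x^{2/3-1/L},x^{2/3}]$ number $O(x/L)$, so we consider only $p\le x^{2/3-1/L}$. A Kloosterman sum modulo $p$ is never zero, since before normalization it is congruent to $-1$ modulo $1-e(1/p)$. So for any fixed $p_0>|a|$, the primes $p\le p_0$ give no exceptional moduli once $x$ is large. For the other primes, apply Proposition \ref{prop:katz} with $N=x/p$, noting that $p^{1/4}N^{-1/2}\le x^{-3/(4L)}$. They give
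\[
\ll\sum_{p_0<p\le x}\frac xp\Big(e^{-T}+p^{-1/5}+x^{-3/(4L)}\log x\Big)\ll\big(p_0^{-1/5}+o(1)\big)x
\]
exceptional moduli. Since $p_0$ is arbitrary, the claim follows.

If $q\in\cQ(x)$ is not exceptional, then $\log|\Kl(a;q)|=\sum_{p\mid q}X_p(q)$. Hence
\[
\big|\log|\Kl(a;q)|-S(q)\big|\le T\cdot\#\{p\mid q:\ p\le L\text{ or }p>z\}.
\]
The right-hand side has mean $O(T\log L)=o(\sqrt L)$ on $\cQ(x)$. The theorem now follows from Markov's inequality and Proposition \ref{prop:trunc}. \qed

\begin{remark}\label{rem:limits}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $q=mp\le x$ and $p>x^{2/3}$, then $m<\sqrt p$, and Proposition \ref{prop:katz} gives no information on $v_p(m)$. We cannot rule out that this single factor is extremely small for most such $q$. This is the only reason for the restriction in Theorem \ref{thm:clt}. Theorems \ref{thm:moments} and \ref{thm:tail} are unaffected, because their upper bounds use only $v_p\le M$ at large primes, and their lower bounds avoid these moduli.
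\item Those moduli still form a positive proportion of the integers, so we do not obtain asymptotic formulas. In particular, the asymptotic formula conjectured by Li and Sarnak for the second moment of Kloosterman sums (see \cite[Section 4.4]{JL}) is not proved here.
\end{enumerate}
\end{remark}

\end{document}
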